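\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ima}{\operatorname{Im}}
\begin{document}
\title{Necessary and sufficient localization conditions for two-level
systems in single-lobe periodic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parameters at which a periodic field localizes a two-level system are
classified at all frequencies and amplitudes. The field may have any
symmetric waveform with one lobe in each half period. It is proved that the
quasienergy crossings needed for localization form disjoint, strictly
decreasing analytic curves in the plane of level splitting and amplitude.
The system is localized exactly on an initial arc of each curve. The first
curve is enclosed between two explicit ellipses, and the end of its
localized arc is bounded sharply. Monochromatic driving and rectangular
pulses are treated as examples.
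\end{abstract}
\newpage

A quantum particle placed in one of two equivalent wells does not stay
there. Whether a force of zero mean can hold it in place is one of the
basic questions of quantum control. Gro{\ss}mann {\em et al.}~\cite{gdjh}
found that a monochromatic field can do so. This coherent destruction of
tunneling is already present in a two-level system~\cite{gh}, and the level
crossings behind it have been observed in optical lattices, waveguides,
quantum dots and superconducting qubits (see the references
in~\cite{kg}).

Gro{\ss}mann and H\"anggi~\cite{gh} traced the effect to a degeneracy of
the quasienergies. Cheng, Ge and Shao~\cite{cgs} showed for general
symmetric fields that localization requires the one-period propagator to be
${\bf A}=\pm{\bf I}$, and gave sufficient conditions for $\delta$-function
pulses. Their theorem does not say where such degeneracies occur, or which
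of them localize the system. The high-frequency regime is covered by
perturbation theory~\cite{sh,bc}. Beyond it there are Heun-function
formulas for the monochromatic field~\cite{ssh} and convergent Magnus
expansions~\cite{wg}. Creffield~\cite{cr}, extending~\cite{gh}, found
numerically for several waveforms that the crossings lie on curves close to
ellipses. For the monochromatic field he also found that localization
weakens along each curve and is better on the higher curves. The drift of
the crossings toward smaller amplitudes appears again in recent
work~\cite{kg}. To our knowledge this global picture has not been proved,
even for the monochromatic field.

In this letter we prove it for every single-lobe waveform, with no small
parameter, and obtain a localization condition that is both necessary and
sufficient. We first reduce the degeneracy to the vanishing of an entire
function of two variables and classify all its real zeros. We then compare
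the motion at different zeros, and finally apply the results to particular
fields.

In the basis of the left and right states the Hamiltonian is ($\hbar=1$)
\begin{equation}
H=-\tfrac12\Delta\sigma_x+V(t)\sigma_z,\qquad
V(t+T/2)=V(-t)=-V(t),
\end{equation}
where $\Delta>0$ is the level splitting. These are the symmetries used
in~\cite{cgs}. Put $\omega=2\pi/T$ and $L=T/4$. We call the field
{\em single-lobe} if
\[
2V(t)=b\,f(t)\quad(0<t<L),\qquad
f\geq0\ \mbox{nondecreasing},\quad \sup f=1,
\]
with amplitude $b\geq0$. Jumps of $f$ are allowed, so the class contains
rectangular pulses as well as sine, triangular and square waves. The
waveform $f$ and the period are fixed unless stated otherwise. The system
starts in the left state at $t=0$. If $c_l(t)$ is its amplitude in that
state, the degree of localization is
\[
\rho=\inf_{t\geq0}|c_l(t)|^2 .
\]

The Bloch vector ${\bf r}=(x,y,z)=(-\langle\sigma_x\rangle,
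-\langle\sigma_y\rangle,\langle\sigma_z\rangle)$ precesses about
${\bf B}=(\Delta,0,2V)$:
\begin{equation}\label{bloch}
\dot x=-2Vy,\qquad \dot y=2Vx-\Delta z,\qquad \dot z=\Delta y .
\end{equation}
Let $R(t)$ be the rotation generated by (\ref{bloch}), so that
${\bf r}(t)=R(t){\bf e}_z$ and $|c_l|^2=(1+z)/2$. Define
${\bf m}=R(L)^{-1}{\bf e}_y$ and $\sin\delta=m_z=y(L)$, with
$|\delta|\leq\pi/2$. Let $S_y,S_z,S_m$ be the reflections that reverse
${\bf e}_y,{\bf e}_z,{\bf m}$. The symmetries of $V$ give
\begin{equation}\label{sym}
R(2L-t)=S_yR(t)S_m,\qquad R(t+2L)=S_yS_zR(t)S_zS_m .
\end{equation}
Since $S_zS_m$ is a rotation by $\pi-2\delta$ about an axis perpendicular
to ${\bf e}_z$, we have $z(jT/2)=\cos2j\delta$ for every integer $j$. If
$\delta\neq0$, some multiple of $2|\delta|$ lies in $[2\pi/3,4\pi/3]$, and
therefore
\begin{equation}\label{quarter}
\rho\leq1/4\qquad(\delta\neq0).
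\end{equation}
We call a point $(\Delta,b)$ with $\delta=0$ a {\em crossing}. There
${\bf r}(2L-t)=S_y{\bf r}(t)$ and $z(t+2L)=z(t)$, so $\rho$ is the minimum
of $|c_l|^2$ on $[0,L]$. This reduction to a quarter period is known; see
\cite{ssh}, where the quasienergies appear as $\pm\omega\delta/\pi$. A
crossing is the case ${\bf A}={\bf I}$. The case ${\bf A}=-{\bf I}$ has
$|\delta|=\pi/2$ and $\rho=0$.

To locate the crossings we start from the crest of the field. Put
$g(\tau)=f(L-\tau)$, which is nonincreasing, and write
\[
{\bf s}(\tau)=R(L+\tau){\bf m}=(-bX,\;Y',\;\Delta Y),\qquad
u=\Delta^2,\quad v=b^2 ,
\]
for $0\leq\tau\leq L$. Equation (\ref{bloch}) becomes
\begin{equation}\label{Y}
Y''+uY+vgX=0,\quad X'=gY',\qquad Y(0)=X(0)=0,\quad Y'(0)=1,
\end{equation}
with the first integral
\begin{equation}\label{int}
Y'^2+uY^2+vX^2=1 .
\end{equation}
Define $F(u,v)=Y(L)$. By (\ref{sym}), ${\bf s}(L)=-S_y{\bf m}$, so
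$\sin\delta=-\Delta F$ and the crossings are the zeros of $F$. We shall use
(\ref{Y}) for all complex $u,v$, and $F$ is then entire. Since
$|{\bf s}|'\leq|\Ima{\bf B}|\,|{\bf s}|$ for complex
${\bf B}=(\Delta,0,bg)$,
\begin{equation}\label{growth}
|F|\leq\min\left(L,|\Delta|^{-1}\right)
\exp\int_0^L|\Ima{\bf B}|\,d\tau .
\end{equation}

The single lobe has the following consequence: {\em for real $u,v$ of any
sign, $Y$ and $Y'$ never vanish together}. Suppose they do, for the first
time at $\tau_1$. By (\ref{int}), $v>0$, and after an overall change of
sign $X(\tau_1)=-v^{-1/2}$. Also $g>0$ before $\tau_1$, since otherwise
$Y''+uY=0$ on an interval ending at $\tau_1$ and $Y$ would vanish on it.
Thus $Y''+uY>0$, and hence $Y>0$, just before $\tau_1$. Let $\tau_0\geq0$
be the preceding zero of $Y$. Integration by parts gives
\[
X(\tau_1)-X(\tau_0)=-\int_{\tau_0}^{\tau_1}Y\,dg\geq0 .
\]
So $vX(\tau_0)^2\geq1$, and (\ref{int}) forces $Y'(\tau_0)=0$, contrary to
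the choice of $\tau_1$.

We can therefore introduce a Pr\"ufer angle, as in Sturm theory. Let
$\Phi(u,v)$ be the argument of $Y'+iY$ at $\tau=L$, followed continuously
from the value $0$ at $\tau=0$. It is continuous on the real $(u,v)$ plane.
As $\tau$ grows, the argument passes multiples of $\pi$ only upward. Every
real zero of $F$ thus has an {\em index} $n\geq1$, defined by $\Phi=n\pi$,
and $Y$ then has $n-1$ zeros in $(0,L)$. The index is locally constant on
the real zero set.

Next we estimate the index for $\Delta,b>0$. Let $\Theta$ be the continuous
argument of $Y'+i\Delta Y$ at $\tau=L$. It lies in the same quadrant as
$\Phi$, and equals $\Phi$ at a crossing. With
$\Omega=\sqrt{\Delta^2+b^2g^2}$ and $\theta_0=\arctan(b/\Delta)$ we claim
\begin{equation}\label{phase}
\left|\Theta-\int_0^L\Omega\,d\tau\right|\leq
\frac\pi2-\sqrt{\frac{\pi^2}4-\theta_0^2}<\frac\pi2 .
\end{equation}
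It suffices to treat smooth $g$. Indeed, approximation of $g$ in $L^1$ by
smooth nonincreasing functions with values in $[0,1]$ gives uniform
convergence of the nonvanishing function $Y'+i\Delta Y$. As in~\cite{wg},
we use the fact that a monotone field turns through a bounded angle. Put
$\theta(\tau)=\arctan(bg/\Delta)$. On the region $0\leq\tau\leq L$,
$0\leq\theta\leq\theta(\tau)$, define angles $\chi,\psi$, both zero at
$\tau=0$, by
\[
s_x\cos\theta+s_z\sin\theta=\sin\chi,\qquad
s_y+i(s_z\cos\theta-s_x\sin\theta)=e^{i\psi}\cos\chi .
\]
Any point of the region is reached by following $\theta=\theta(\tau)$ and
then lowering $\theta$ at fixed $\tau$. On such a path
\[
d\chi=\sin\psi\,d\theta,\qquad
d\psi=\Omega\,d\tau-\tan\chi\cos\psi\,d\theta,\qquad
\int|d\theta|\leq\theta_0 .
\]
Hence $|\chi|\leq\theta_0<\pi/2$ throughout, $\psi$ is single-valued, and
$\psi=\Theta$ at $(\tau,\theta)=(L,0)$. Let $k$ be the maximum of
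$|\tan\chi|$ on the path to this point. The Cauchy--Schwarz inequality
gives
\[
|\tan\chi\cos\psi|+\sqrt{k^2-\tan^2\chi}\,|\sin\psi|\leq k .
\]
Integrating against $|d\theta|$, we bound the left side of (\ref{phase}) by
\[
k\theta_0-\int_0^{\arctan k}\sqrt{k^2-\tan^2\chi}\,d\chi
=k\theta_0-\frac\pi2\left(\sqrt{1+k^2}-1\right).
\]
Maximizing over $k$ proves (\ref{phase}).

We now count the zeros of $F$ on a line of positive slope. Set
\[
G(\mu)=F(u_0+\alpha\mu,\,v_0+\beta\mu),\qquad \alpha,\beta>0,\qquad
\ell=\int_0^L\sqrt{\alpha+\beta g^2}\,d\tau .
\]
By shifting $\mu$ we may take $u_0,v_0\leq0$. At that point (\ref{Y}) gives
$Y'\geq1$, so $G(0)>0$ and $\Phi<\pi/2$. As $\mu\to+\infty$ we have
$\int_0^L\Omega\,d\tau=\ell\sqrt\mu+o(1)$. By (\ref{phase}), $G$ has zeros
$0<\mu_1<\mu_2<\cdots$ of indices $1,2,\ldots$, and
$\ell\sqrt{\mu_n}\leq(n+\frac34)\pi$ for large $n$. On the other hand,
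(\ref{growth}) gives
$|G(\lambda^2)|\leq C|\lambda|^{-1}e^{\ell|\Ima\lambda|}$ for large complex
$\lambda$. Apply Jensen's formula on the circle $|\mu|=M=(N\pi/\ell)^2$,
with $N$ a large integer. For any finite collection of zeros, counted with
multiplicity, it yields
\begin{equation}\label{jensen}
\sum\ln\frac M{|\mu|}\leq2N-\ln N+O(1).
\end{equation}
By Stirling's formula, the zeros $\mu_1,\ldots,\mu_N$ alone contribute at
least
\[
2\sum_{n=1}^N\ln\frac N{n+3/4}+O(1)=2N-\frac52\ln N+O(1).
\]
One further zero, or one repeated zero, would add $2\ln N+O(1)$ and violate
(\ref{jensen}). Hence {\em on every line of positive slope all complex
zeros of $F$ are real and simple, and each index occurs exactly once}.

Let $\Gamma_n$ be the set of real zeros of index $n$. It meets each line
$u-v={\rm const}$ once and transversally, so it is an analytic curve
parametrized by $u-v\in\mathbb R$. Since $F(u,0)=\sin(L\sqrt u)/\sqrt u$,
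it passes through $(4n^2\omega^2,0)$. By (\ref{phase}), $v$ is bounded on
its part in the positive quadrant. This bound and $F(0,0)=L$ show that
$\Gamma_n$ is neither a vertical nor a horizontal line. Therefore $F$ does
not vanish identically on any such line.

At a point of $\Gamma_n$ we have $\alpha F_u+\beta F_v\neq0$ for all
$\alpha,\beta>0$, so $F_uF_v\geq0$. Suppose $F_v=0$ there. Then $F$ has a
multiple zero on the vertical line through the point. Tilt this line
slightly to a positive slope. By Hurwitz's theorem it carries at least two
zeros near the point. They are real and so both have index $n$, which is
impossible. The same argument excludes $F_u=0$. Thus $F_uF_v>0$, and
$\Gamma_n$ has negative slope everywhere. Because $v$ stays bounded in the
positive quadrant, the curve reaches the axis $u=0$, where
\begin{equation}\label{hf}
F(0,b^2)=\int_0^L\cos\left(b\int_0^\tau g(\tau')\,d\tau'\right)d\tau .
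\end{equation}
On this axis, the reality and simplicity of the zeros is essentially
P\'olya's theorem on cosine transforms of increasing functions~\cite{po}.
Our count extends it to finite $\Delta$. A single-lobe hypothesis plays a
similar part in the theorem of Klaus and Shaw on Zakharov--Shabat bound
states on the line~\cite{ks}.

More can be said about the first curve: {\em the region
${\cal K}=\{\Phi<\pi\}$ below $\Gamma_1$ is convex}. This is an analogue,
for an entire function, of G{\aa}rding's theorem on hyperbolic
polynomials~\cite{ga}. Let ${\cal D}$ be the set of $\xi\in\mathbb C^2$
whose two components have positive imaginary parts. Every point of
$\pm{\cal D}$ is a nonreal point of a complexified line of positive slope,
so $F\neq0$ there. Fix $q\in{\cal K}$. By (\ref{growth}) and Hadamard's
theorem,
\[
F(q+\lambda\xi)=F(q)\prod_j(1-\lambda\nu_j),\qquad
\sum_j\nu_j=-\frac{\xi\cdot\nabla F(q)}{F(q)},
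\]
and Jensen's formula bounds $\sum_j|\nu_j|$ locally uniformly in $\xi$. The
integral $\int_0^\infty\ln|1-\lambda^2\nu^2|\,d\lambda/\lambda^2$ equals
$\pi|\Ima\nu|$, and the integral of the absolute value is $O(|\nu|)$. Hence
the nonnegative function $E(\xi)=\sum_j(|\Ima\nu_j|-\Ima\nu_j)$ can be
written as
\[
E(\xi)=\frac1\pi\int_0^\infty
\ln\left|\frac{F(q+\lambda\xi)F(q-\lambda\xi)}{F(q)^2}\right|
\frac{d\lambda}{\lambda^2}+\Ima\frac{\xi\cdot\nabla F(q)}{F(q)} .
\]
By Fubini's theorem $E$ has the mean value property, and so is harmonic, on
every complex line within the convex set ${\cal D}$. At $\xi=(i,i)$ the
$\nu_j$ are positive multiples of $i$, because $q$ lies below all the
curves. Thus $E(i,i)=0$, and the minimum principle gives $E=0$ on
${\cal D}$.

Now let $\xi$ be real. For the direction $\xi+i\epsilon(1,1)$ with
$\epsilon\downarrow0$ we obtain
$\sum|\Ima\nu_j|=\Ima\sum\nu_j=O(\epsilon)$. By Hurwitz's theorem
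$F(q+\lambda\xi)$ has only real zeros, and in particular $F(q+i\xi)\neq0$.
So $1/F$ is holomorphic on the tube ${\cal K}+i\mathbb R^2$. Bochner's
theorem states that a function holomorphic on the tube over a connected
open set extends to the tube over its convex hull~\cite{ho}. Hence $F\neq0$
on the convex hull of ${\cal K}$. The hull cannot then meet
$\partial{\cal K}=\Gamma_1$, so it equals ${\cal K}$.

In the positive quadrant $\Gamma_1$ therefore lies above its chord and
below its tangent at $v=0$. To find the tangent, multiply the first
equation in (\ref{Y}) by $\sin2\omega\tau$ and integrate, using
$Y(0)=Y(L)=0$:
\[
(u-4\omega^2)\int_0^LY\sin2\omega\tau\,d\tau
+v\int_0^LgX\sin2\omega\tau\,d\tau=0 .
\]
As $v\to0$ along $\Gamma_1$, $Y'\to\cos2\omega\tau$. The tangent is thus
$u/4\omega^2+v/\bar b^2=1$, where
\begin{equation}\label{bbar}
\frac1{\bar b^2}=\frac2\pi\int_0^Lg(\tau)\sin2\omega\tau
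\int_0^\tau g(\tau')\cos2\omega\tau'\,d\tau'\,d\tau .
\end{equation}
Returning to the variables $\Delta$ and $b$, we have established

\medskip\noindent
{\em Theorem 1}: For any single-lobe field the following statements hold.

1) The crossings are exactly the points with $\Delta>0$ of the disjoint
curves $b=b_n(\Delta)$, $0\leq\Delta\leq2n\omega$, $n=1,2,\ldots$ The
function $b_n$ is continuous, strictly decreasing, and analytic for
$\Delta<2n\omega$. It starts at the $n$th positive zero of (\ref{hf}) and
ends at $b_n(2n\omega)=0$. For $\Delta,b>0$ the quasienergies cross with
nonzero slope in each of $\Delta$ and $b$.

2) On the $n$th curve, $n$ is the integer nearest to
$\pi^{-1}\int_0^{T/4}\sqrt{\Delta^2+4V^2}\,dt$. More precisely,
(\ref{phase}) holds with $\Theta=n\pi$.

3) The first curve lies between two ellipses:
\begin{equation}\label{ellipse}
b_1(0)\sqrt{1-(\Delta/2\omega)^2}\;\leq\;b_1(\Delta)\;\leq\;
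\bar b\,\sqrt{1-(\Delta/2\omega)^2}.
\end{equation}
\medskip

The left side of (\ref{ellipse}) is the empirical formula of~\cite{cr} for
$n=1$, which is thus a rigorous lower bound for the whole class. Stretching
the waveform at fixed $\Delta,b>0$ is equivalent to moving along a ray from
the origin of the $(u,v)$ plane. Each index therefore occurs at exactly one
period.

It remains to decide which crossings localize the system. We return to
(\ref{bloch}) on $[0,L]$ and put $h=1-z$. At first $y<0$. Let $t_*$ be the
first zero of $y$ in $(0,L]$, or $t_*=L$ if there is none, and mark values
at $t_*$ by an asterisk. Up to that time $h$ increases and can serve as the
independent variable:
\begin{equation}\label{hsys}
\frac{dt}{dh}=\frac1{\Delta\sqrt{h(2-h)-x^2}},\qquad
\frac{dx}{dh}=\frac b\Delta f(t).
\end{equation}
In particular $x$ is a nonnegative convex function of $h$, and
$x\leq(b/\Delta)f(t)h$.

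{\em The first excursion is the largest}, that is, $h\leq h_*$ on $[0,L]$.
Geometrically this reflects the Tait--Kneser nesting of osculating circles,
whose planar form was applied to level sweeps in~\cite{zz}. For a direct
proof we may assume $t_*<L$ and $h_*<2$. Then $x_*^2=h_*(2-h_*)>0$, and the
bound on $x$ gives $bf(t_*)x_*\geq\Delta(2-h_*)$, or
\begin{equation}\label{turn}
bf(t_*)x_*-\Delta z_*\geq\Delta .
\end{equation}
Suppose $h$ exceeds $h_*$, and let $t_1\geq t_*$ be the infimum of the
times at which it does. Then $h(t_1)=h_*$ and
\[
x(t_1)-x_*=\frac b\Delta\int_{t_*}^{t_1}(h_*-h)\,df\geq0 .
\]
Since $|{\bf r}|=1$, this forces $x(t_1)=x_*$ and $y(t_1)=0$. By
(\ref{bloch}) and (\ref{turn}), $y>0$ just after $t_1$. So $h$ decreases
there, a contradiction. At a crossing we therefore have $\rho=1-h_*/2$.

Now take a crossing $(\Delta,b)$ with $\rho>0$, and a second system with
$0<\tilde\Delta\leq\Delta$ and $\tilde b=\kappa b$, $\kappa>1$. For the
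first system $y(t_*)=0$ and $x_*>0$. We can thus choose $h_0<h_*$ with
\[
\kappa\,x(h_0)>\sqrt{h_0(2-h_0)} .
\]
Suppose that $\tilde\Delta<\Delta$ and $\tilde h_*\geq h_0$. Because
$t\sim\sqrt{2h}/\Delta$, we have $\tilde t(h)>t(h)$ for small $h$. As long
as this inequality holds, (\ref{hsys}) gives $\tilde x\geq\kappa x$, and
then $d\tilde t/dh>dt/dh$. It therefore persists up to $h_0$. But then
$\tilde x(h_0)\geq\kappa x(h_0)$ places the second Bloch vector outside the
unit sphere. Hence $\tilde h\leq h_0$ on $[0,L]$, and by continuity the
same is true for $\tilde\Delta=\Delta$. For two crossings we conclude that
\begin{equation}\label{comp}
\tilde\Delta\leq\Delta,\quad\tilde b>b,\quad\rho>0
\qquad\Longrightarrow\qquad\tilde\rho>\rho .
\end{equation}

Let $\rho_n(\Delta)$ be the value of $\rho$ on the $n$th curve. It is
continuous, being a minimum over $[0,L]$. It tends to $1$ as $\Delta\to0$
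and vanishes at $\Delta=2n\omega$, where the field is absent. By Theorem~1
and (\ref{comp}), it is nonincreasing, and strictly decreasing while
positive. Likewise $\rho_{n+1}>\rho_n$ wherever $\rho_n>0$.

Equations (\ref{hsys}) also give explicit bounds. Dropping $x^2$ from the
first one, we find at every crossing
\begin{equation}\label{low}
\Delta L\geq\arccos(1-h_*)=2\arccos\sqrt\rho .
\end{equation}
On the first curve with $b>0$ we have $\Delta L<\pi$, so $h_*<2$. We claim
that $t_*=L$ there. Otherwise consider the time $2L-t_*$, at which
${\bf r}=(x_*,0,z_*)$, $\tau=L-t_*$ and $g(\tau)=f(t_*)$. Index $1$ means
that $Y>0$ on $(0,L)$, so integration by parts in (\ref{Y}) gives
$X\geq gY$. With (\ref{turn}) this leads to the contradiction
\[
0=m_z={\bf r}\cdot{\bf s}=\Delta z_*Y-bx_*X\leq-\Delta Y<0 .
\]
Convexity gives $x\leq x_*h/h_*$, and therefore
\begin{equation}\label{up}
\Delta L\leq\int_0^{h_*}\frac{dh}{\sqrt{2h(1-h/h_*)}}
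=\pi\sqrt{1-\rho_1}.
\end{equation}
Together with (\ref{quarter}), these facts prove our main result.

\medskip\noindent
{\em Theorem 2}: Let the field be single-lobe and let $1/4<p<1$. For each
$n$ the equation $\rho_n(\Delta)=p$ has exactly one root $\Delta_n(p)$ in
$(0,2n\omega)$, and $\Delta_1(p)<\Delta_2(p)<\cdots$. The probability in
the left state stays at least $p$ for all time if and only if
\begin{equation}
b=b_n(\Delta)\quad\mbox{and}\quad\Delta\leq\Delta_n(p)
\qquad\mbox{for some }n .
\end{equation}
For every waveform,
\begin{equation}\label{thr}
\frac4\pi\arccos\sqrt p\;\leq\;\frac{\Delta_1(p)}\omega\;\leq\;2\sqrt{1-p}.
\end{equation}
\medskip

For $p=1/2$, every crossing with $\Delta\leq\omega$ localizes the system,
and no point of the first curve with $\Delta>\sqrt2\,\omega$ does. For
$p=3/4$ the two values are $2\omega/3$ and $\omega$. We shall see below
that neither side of (\ref{thr}) can be improved.

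The theorem also controls a system prepared in the left state at any other
time $t_0$. Its imbalance is $\gamma(t)\cdot\gamma(t_0)$, where
$\gamma(t)=R(t)^{-1}{\bf e}_z$. At a crossing $\gamma$ is a closed curve
whose greatest angular distance from ${\bf e}_z$ is $D=2\arccos\sqrt\rho$.
Since $V$ is odd, $\gamma(-t)=-S_z\gamma(t)$, so this distance is reached
at two opposite points of the circle of radius $D$. If $\rho\geq1/2$, then
$D\leq\pi/2$, and the greatest distance of the curve from $\gamma(t_0)$
lies between $D$ and $2D$. The least probability in the left state thus
lies between $(2\rho-1)^2$ and $\rho$, and both values occur for
suitable~$t_0$.

We apply these results first to the monochromatic field
$2V=b\sin\omega t$. Here (\ref{hf}) equals $LJ_0(b/\omega)$, so the $n$th
curve joins the $n$th Bessel zero, $b=j_{0,n}\omega$, to the resonance
$\Delta=2n\omega$. Equation (\ref{bbar}) gives $\bar b=\sqrt6\,\omega$.
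Hence
\begin{equation}
2.404\ldots=j_{0,1}\;\leq\;
\frac{b_1(\Delta)}{\sqrt{\omega^2-\Delta^2/4}}\;\leq\;\sqrt6=2.449\ldots
\end{equation}
This fixes the amplitude within two percent along the entire first curve.
For the triangular wave the two constants are $2.925\ldots$, taken
from~\cite{cr}, and $2(1/3+1/\pi^2)^{-1/2}=3.033\ldots$

Consider next the rectangular pulses from which the $\delta$-function model
of~\cite{cgs} is obtained. They have area $\pm V_0$ and half width
$\epsilon\leq L$, so that $b=V_0/\epsilon$, with $g=1$ for $\tau<\epsilon$
and $g=0$ afterwards. Put $\Omega=\sqrt{\Delta^2+b^2}$,
$\eta=\arctan(\Delta/b)$ and $a=\Delta(L-\epsilon)$. Solving (\ref{Y})
gives the crossing condition
\begin{equation}\label{rect}
\sin\eta\,\sin\Omega\epsilon\,\cos a+\cos\Omega\epsilon\,\sin a=0 .
\end{equation}
If $a\geq\pi$, the particle tunnels completely before the first pulse.
Otherwise $x=(b/\Delta)(\cos a-z)$ during that pulse, and setting $y=0$ we
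find at a crossing
\begin{equation}
\rho=\cos^2\frac{\eta+\arccos(\cos\eta\cos a)}2 .
\end{equation}
For the square wave, $\epsilon=L$, the curves are $\Omega=2n\omega$ and
$\rho_n=1-(\Delta/2n\omega)^2$. Both inequalities in (\ref{ellipse}) and
the upper one in (\ref{thr}) are then equalities. Now let $\epsilon\to0$ on
the first curve at fixed $\Delta<2\omega$. Since $\sin\Delta L\neq0$,
equation (\ref{rect}) forces $b\to\infty$. Thus $\eta\to0$ and
$\rho_1\to\cos^2(\Delta T/8)$, so the lower bound in (\ref{thr}) is
approached. This limit is the value found in~\cite{cgs}. For given $\Delta$
and $T$, $\delta$-function pulses therefore give the weakest localization
on the first curve among single-lobe fields, and the square wave gives the
strongest.

Some hypothesis on the waveform is needed. If $f=1$ on $(0,L/3)$ and $f=0$
on $(L/3,L)$, the field has the same symmetries but two lobes in each half
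period. Then (\ref{hf}) is at least $L/3$ for every $b$, and no curve of
crossings reaches the axis $\Delta=0$.

In conclusion, for single-lobe fields the necessary condition
${\bf A}=\pm{\bf I}$ has been replaced by a classification of all
localizing parameters. They fill one initial arc on each of a sequence of
decreasing analytic curves, and the arcs extend to larger splittings as the
index grows. For a general waveform the end points of the arcs are
characterized uniquely but not given in closed form. Sharp bounds like
(\ref{ellipse}) and (\ref{thr}) for the higher curves remain to be found.

\end{document}
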